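\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
  {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}%
   \selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gk}{\mathfrak g_K}
\newcommand{\gl}{\mathfrak g_L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cores}{\operatorname{cores}}

\title{Large Shafarevich-Tate groups by trace and reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark proved that if an elliptic curve $E$ over a number field $K$ has
rational $p$-torsion of order $p^2$, then $\Sha(E/L)[p]$ can be made
arbitrarily large by an extension $L/K$ of degree $p$. We give a short
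elementary proof. To show that a torsor has no point over $L$, we add up
the conjugates of a hypothetical point and reduce the sum at a prime
totally ramified in $L$. No Brauer groups, duality theorems or class field
theory are needed. The same computation yields Clark's torsors of period
$p$ and index $p^2$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
This note gives an elementary proof of the following theorem of Clark
\cite[Theorem 1]{Clark}.

\begin{thm}\label{main}
Let $E$ be an elliptic curve over a number field $K$, and let $p$ be a
prime such that $E[p]\subset E(K)$. For each $r\geq 1$, infinitely many
extensions $L/K$ of degree $p$ satisfy
\[ \dim_{\F_p}\Sha(E/L)[p]\geq r. \]
\end{thm}

\noindent
It is easy to make torsors under $E$ everywhere locally trivial by a
sufficiently ramified extension $L/K$. The difficulty is to show that they
acquire no $L$-rational point. We detect this at a single place.

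Write $\gk$ for the absolute Galois group of $K$. For each finite place $v$
fix an embedding $\overline K\subset\overline{K_v}$, with inertia and
decomposition groups $I_v\subset D_v\subset\gk$. Let $S$ consist of the
Archimedean places, the places above $p$ and the places of bad reduction.
By the weak Mordell-Weil theorem, the Galois extension
\[ F=K\bigl([p]^{-1}E(K)\bigr) \]
of $K$ is finite. Call $v\notin S$ a \textbf{test place} if it splits
completely in $F$. There are infinitely many test places.\footnote{No
density theorem is needed. A nonconstant polynomial over $\Z$ has a root
modulo infinitely many primes; apply this to the minimal polynomial of an
integral primitive element of the Galois closure of $F/\Q$.}

\begin{thm}\label{key}
With $E$, $K$ and $p$ as in Theorem \ref{main}, let $L/K$ be an extension of
degree $p$ which is totally ramified at a test place $v$. If
$\xi\in H^1(K,E[p])=\Hom(\gk,E[p])$ has trivial image in $H^1(L,E)$, then
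$\xi$ vanishes on $D_v\cap\gl$.
\end{thm}

\noindent
Section 2 derives Theorem \ref{main} from Theorem \ref{key} by Kummer theory
and weak approximation. Section 3 proves Theorem \ref{key}, and with that
the proof of Theorem \ref{main} is complete.

Clark obtained Theorem \ref{main} from the next result
\cite[Theorem 3]{Clark}. We do not need it, but it too follows quickly from
Theorem \ref{key}, as we show in Section 4.

\begin{thm}\label{index}
With $E$, $K$ and $p$ as in Theorem \ref{main}, the group $H^1(K,E)[p]$ has
an infinite subgroup in which every nonzero class has index $p^2$.
\end{thm}

\noindent
Section 5 gives an example and removes the hypothesis on the torsion.

\medskip\noindent
Earlier work: Clark's proof computes O'Neil's period-index obstruction
\cite{ONeil} by means of theta groups, and then analyzes norm residue
symbols by class field theory. Clark and Sharif \cite{CS} extended the
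result to all elliptic curves, and Creutz \cite{Creutz} to a class of
principally polarized abelian varieties. Both papers rest on the
obstruction map and on Tate's local duality. A second line of work goes
through Selmer groups. Matsuno \cite{Matsuno} treated $p=2$ over $\Q$, and
\v{C}esnavi\v{c}ius \cite{Ces} deduced from global duality that $p$-Selmer
groups are unbounded in cyclic extensions of degree $p$. Ouyang and Xie
\cite{OX} then proved that $\Sha$ itself is unbounded in cyclic extensions
of any given degree $n\geq2$, for every nonzero abelian variety over a
number field.

Several of our ingredients are borrowed. Killing local obstructions by a
degree $p$ extension is an argument of Stein reported in \cite{Clark}, and
the fact that ramification achieves this goes back to Lang and Tate
\cite{LT}. Places split in $F$ are used by Clark and Sharif, as is the local
shape of the classes in Section 4. Choosing the places first and the classes
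afterwards, by weak approximation, is Creutz's procedure. The closest
relative of Theorem \ref{key} is the local lemma of Mazur and Rubin which
says that, at a good place not above $p$, the Selmer conditions of a curve
and of a ramified twist meet trivially \cite[\S5]{MR07},
\cite[Lemma 2.11]{MR10}. It rests on the same fact, namely that a totally
ramified trace reduces to multiplication by the degree. The contribution of
this note is to apply that fact directly to a global point of the torsor,
which replaces both the obstruction map and the Selmer group estimates.

\section{Theorem \ref{key} implies Theorem \ref{main}}
\noindent
The Weil pairing shows that $\mu_p\subset K$. Fix an injection
$\iota:\mu_p\to E[p]$, and attach to $a\in K^*$ the Kummer character
\[ \xi_a\in\Hom(\gk,E[p]),\qquad
   \xi_a(\sigma)=\iota\bigl(\sigma(a^{1/p})/a^{1/p}\bigr). \]
Choose distinct test places $v_1,\dots,v_r$. Their residue fields contain
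$\mu_p$, so each $K_{v_i}$ has a unit which is not a $p$th power. Since
$K_v^{*p}$ is open in $K_v^*$ for every $v$, weak approximation gives
$a_1,\dots,a_r\in K^*$ such that
\begin{itemize}
\item at $v_i$, the element $a_i$ is a unit and is not a $p$th power;
\item at each $v_j$ with $j\neq i$, and at each place of $S$, it is a $p$th
power.
\end{itemize}
Let $T$ be the finite set consisting of $v_1,\dots,v_r$ and the places
outside $S$ at which some $a_i$ is not a unit.

Let $L/K$ be \emph{any} degree $p$ extension totally ramified at all places
of $T$. There are infinitely many of these: for any further finite place
$u$, we may take $L=K(b^{1/p})$ with $b$ of valuation $1$ at each place of
$T\cup\{u\}$, and a given field ramifies at only finitely many $u$.

Let $a=\prod a_i^{c_i}$, where $0\leq c_i<p$ and the $c_i$ are not all zero.
It suffices to show that the image $\eta$ of $\xi_a=\sum c_i\xi_{a_i}$ in
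$H^1(L,E)[p]$ is a nonzero element of $\Sha(E/L)$.

\medskip\noindent
\emph{The class $\eta$ is everywhere locally trivial.} Let $w$ be a place of
$L$ above a place $v$ of $K$. If $v\in S$, then $a\in K_v^{*p}$, so $\xi_a$
is already zero over $K_v$. If $v\notin S$, then either $a$ is a unit at $v$
or $e(w/v)=p$. In both cases $p$ divides the valuation of $a$ at $w$, so
$\xi_a$ is unramified over $L_w$. It is a standard fact, reproved as Lemma
\ref{unr} below, that such a class has trivial image in $H^1(L_w,E)$.

\medskip\noindent
\emph{The class $\eta$ is nonzero.} Pick $i$ with $c_i\neq0$ and put
$v=v_i$. Then $\xi_a$ agrees with $c_i\xi_{a_i}$ on $D_v$, so it vanishes on
$I_v$ but not on $D_v$. As $v$ is totally ramified in $L$, we have
$D_v=I_v\cdot(D_v\cap\gl)$. Hence $\xi_a$ does not vanish on $D_v\cap\gl$,
and $\eta\neq0$ by Theorem \ref{key}. \qed

\section{On reduction and traces}

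\subsection{Reduction}
Let $v\notin S$, with residue field $k_v$. Reduction is a Galois-equivariant
homomorphism
\[ E(\overline{K_v})\to\widetilde E(\overline{k_v}),\qquad
   P\mapsto\widetilde P, \]
and inertia acts trivially on its target. It is injective on $E[p]$
\cite[VII.2.1, VII.3.1]{Silverman}. The fibers of $[p]$ on both curves have
$p^2$ points, so for every point $R$,
\begin{equation}\label{fiber}
\text{reduction maps $[p]^{-1}(R)$ bijectively onto
$[p]^{-1}(\widetilde R)$.}
\end{equation}
The following lemma is classical (see \cite{LT}).

\begin{lemma}\label{unr}
Let $v\notin S$ and let $M/K_v$ be a finite extension. A cocycle
$\xi:\mathfrak g_M\to E[p]$ which vanishes on inertia has trivial image in
$H^1(M,E)$.
\end{lemma}

\begin{proof}
Let $\phi\in\mathfrak g_M$ be a Frobenius element. It acts on $\widetilde E$
as the Frobenius endomorphism, so $\phi-1$ is an isogeny, and
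$\phi x-x=\widetilde{\xi(\phi)}$ for some $x\in\widetilde E(\overline{k_v})$.
The point $px$ is fixed by $\phi$, so by Hensel's lemma it lifts to some
$R\in E(M)$. By \eqref{fiber} there is a point $P$ with $pP=R$ and
$\widetilde P=x$. The cocycle $\sigma\mapsto\sigma P-P$ takes values in
$E[p]$. Reducing, we see that it agrees with $\xi$ on inertia and at $\phi$.
These generate $\mathfrak g_M$ topologically, so it equals $\xi$.
\end{proof}

\subsection{The trace of a point on a torsor}
A rational divisor of degree $p$ on a $p$-covering of $E$ can be summed to a
point of $E(K)$. In terms of cocycles this reads as follows.

\begin{lemma}\label{trace}
Let $L/K$ have degree $p$, and let $\tau_1,\dots,\tau_p$ represent the
cosets $\gk/\gl$. Let $\xi:\gk\to E[p]$ be a cocycle, and suppose that
$Q\in E(\overline K)$ satisfies
\begin{equation}\label{split}
\xi(h)=hQ-Q\quad\text{for all }h\in\gl.
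\end{equation}
Then $\sum_j\bigl(\tau_jQ-\xi(\tau_j)\bigr)$ lies in $E(K)$.
\end{lemma}

\begin{proof}
Since $\xi$ is a cocycle, $\sigma*X=\sigma X-\xi(\sigma)$ defines an action
of $\gk$ on the set $E(\overline K)$. For this action $\gl$ fixes $Q$, so
each $\sigma\in\gk$ permutes the terms of the list $Q_j=\tau_j*Q$,
$1\leq j\leq p$. Therefore
\[ \sum_jQ_j=\sum_j\sigma*Q_j=\sigma\Bigl(\sum_jQ_j\Bigr)-p\,\xi(\sigma)
   =\sigma\Bigl(\sum_jQ_j\Bigr). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
As $\xi$ is trivial in $H^1(L,E)$, some point $Q$ satisfies \eqref{split}.
As $v$ is totally ramified in $L$, we may choose the representatives
$\tau_j$ in $I_v$. The points $\xi(\tau_j)$ are $K$-rational, so Lemma
\ref{trace} gives
\[ R:=\tau_1Q+\dots+\tau_pQ\in E(K). \]
Each $\tau_jQ$ has the same reduction at $v$ as $Q$, so
$\widetilde R=p\widetilde Q$. By \eqref{fiber}, $\widetilde Q$ is then the
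reduction of a point of $[p]^{-1}(R)\subset E(F)$. Since $v$ splits
completely in $F$, the group $D_v$ fixes that point, and hence fixes
$\widetilde Q$. So for $h\in D_v\cap\gl$ the $p$-torsion point
$\xi(h)=hQ-Q$ reduces to zero, and is therefore zero.
\end{proof}

\section{The proof of Theorem \ref{index}}
\noindent
Recall that the index of a class in $H^1(K,E)$ is the greatest common
divisor of the degrees of the finite extensions which split it.

\begin{prop}\label{onto}
Let $\xi\in\Hom(\gk,E[p])$ satisfy $\xi(D_v)=E[p]$ for some test place $v$.
Then its image $\eta\in H^1(K,E)$ has order $p$ and index $p^2$.
\end{prop}

\begin{proof}
Suppose that an extension $L/K$ of degree $p$ splits $\eta$. Reducing
\eqref{split} at $v$ shows that $\xi$ vanishes on $I_v\cap\gl$. But
$\xi(I_v)\neq0$, because $D_v/I_v$ is procyclic. Hence
$[I_v:I_v\cap\gl]\geq p$, which means that $v$ is totally ramified in $L$.
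By Theorem \ref{key}, $\xi$ vanishes on the subgroup $D_v\cap\gl$ of index
$p$ in $D_v$. This contradicts $\#\xi(D_v)=p^2$.

Thus no extension of degree $p$ splits $\eta$. In particular $\eta\neq0$, so
$\eta$ has order $p$, and every closed point of the corresponding genus one
curve $C$ has degree divisible by $p$. The field cut out by $\xi$ splits
$\eta$, so the index is $p$ or $p^2$. If it were $p$, then $C$ would carry a
rational divisor of degree $p$, and by Riemann-Roch an effective one. This
would be a single closed point, whose residue field would be a splitting
field of degree $p$.
\end{proof}

\noindent
Now take distinct test places $v_1,v_2,\dots$, and use an isomorphism
$E[p]\cong\mu_p^2$ to identify $\Hom(\gk,E[p])$ with $(K^*/K^{*p})^2$. By
weak approximation choose $\xi_i=(a_i,b_i)$ such that $a_i$ and $b_i$ are
$p$th powers at $v_1,\dots,v_{i-1}$, while at $v_i$ the element $a_i$ is a
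unit which is not a $p$th power and $b_i$ is a uniformizer. Then
$\xi_i(D_{v_i})=E[p]$. If $\xi=\sum c_i\xi_i$ is a nontrivial finite
$\F_p$-linear combination and $i$ is the least index with $c_i\neq0$, then
$\xi$ agrees with $c_i\xi_i$ on $D_{v_i}$. By Proposition \ref{onto}, the
image of $\xi$ in $H^1(K,E)$ is nonzero and has index $p^2$. So the images
of the $\xi_i$ span a subgroup of the required kind. \qed

\section{Concluding remarks}
\noindent
I. The construction is explicit. Take $E:y^2=x^3-x$ over $\Q$ and $p=2$.
Then $S=\{2,\infty\}$, $E(\Q)=E[2]$ and $F=\Q(\sqrt{-1},\sqrt2)$, so the
test places are the primes congruent to $1$ modulo $8$. For $r=1$ we may
take $v_1=17$ and $a_1=41$. Hence $\Sha(E/\Q(\sqrt d))[2]\neq0$ for every
squarefree integer $d$ divisible by $17\cdot41$.

\medskip\noindent
II. The argument needs neither rational torsion, nor prime degree, nor
dimension one. The only extra step is to build the classes by
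corestriction, a device used in \cite{CS}.

\begin{prop}\label{general}
Let $A$ be a nonzero abelian variety over a number field $K$, and let
$n\geq2$ and $r\geq1$. There is a finite set $T$ of finite places of $K$
such that $\Sha(A/L)$ contains $(\Z/n\Z)^r$ for every extension $L/K$ of
degree $n$ totally ramified at all places of $T$.
\end{prop}

\begin{proof}
Define $S$ and the test places as before, with $(A,n)$ in place of $(E,p)$
and with $F=K([n]^{-1}A(K),\mu_n)$. Statement \eqref{fiber} remains true,
because $[n]$ is finite \'etale on the abelian scheme extending $A$ at
$v\notin S$. Lemmas \ref{unr} and \ref{trace} then hold with the same proofs.

Since $A[n]\subset A(F)$, we can fix an injection $\mu_n\to A[n]$ over $F$.
It attaches to each $a\in F^*$ a Kummer class $\theta_a\in H^1(F,A[n])$.
Choose distinct test places $v_1,\dots,v_r$, and a place $w_i$ of $F$ above
each $v_i$. Choose $a_i\in F^*$ which is a unit at $w_i$ generating the
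multiplicative group of the residue field, and which is an $n$th power at
every other place above $S\cup\{v_1,\dots,v_r\}$. Put
$\xi_i=\cores_{F/K}\theta_{a_i}$. The localization of $\xi_i$ at $v$ is the
sum over $w\mid v$ of the local corestrictions, and $F_{w_i}=K_{v_i}$. So
$\xi_i$ is zero at the places of $S$ and at $v_j$ for $j\neq i$, and its
restriction to $D_{v_i}$ is an unramified homomorphism of order $n$.

Let $T$ consist of the $v_i$ and the finitely many places outside $S$ at
which some $\xi_i$ is ramified. Let $L$ be as in the statement, and let
$\xi$ be a cocycle representing $\sum c_i\xi_i$, with $c_i\in\Z/n\Z$. For
$v\in T$, the restriction of $\xi$ to $I_v$ is a homomorphism killed by $n$.
As $n$ is prime to $v$ and tame inertia is procyclic, it vanishes on the
unique open subgroup of index $n$ in $I_v$, which is $I_v\cap\gl$. Thus
$\xi$ is unramified at every place of $L$ not above $S$, and by Lemma
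\ref{unr} its image in $H^1(L,A)$ lies in $\Sha(A/L)$.

Suppose that this image is zero, and let $v=v_i$. The proof of Theorem
\ref{key} used the rationality of the torsion only to know that the points
$\xi(\tau_j)$ are rational. Here they are zero, since $\xi$ vanishes on
$I_v$. So $\xi$ vanishes on $D_v\cap\gl$ as well, hence on $D_v$, and
$c_i=0$.
\end{proof}

\noindent
Eisenstein polynomials supply infinitely many such fields $L$. Proposition
\ref{general} therefore contains \cite[Corollary 2]{Clark}, the number field
case of \cite[Theorem 3]{CS}, and \cite[Theorem 1.1]{Creutz}.

\medskip\noindent
III. If $\mu_n\subset K$, as is the case in Theorem \ref{main}, then $L/K$
may be taken cyclic. In general there need not be a cyclic extension of
degree $n$ totally ramified at all places of $T$, so Proposition
\ref{general} as it stands does not recover the full theorem of Ouyang and
Xie.

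\end{document}
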